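\documentclass[12pt, letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\bone}{\mathbf{1}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dens}{dens}

\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}
\DeclarePairedDelimiter{\parens}{\lparen}{\rparen}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{kt}{Khintchine's Theorem}
\newtheorem*{szt}{Sz\"usz's Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title[Inhomogeneous counterexamples without primes]{Inhomogeneous
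  Duffin--Schaeffer counterexamples and covering systems, without primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\frenchspacing

\begin{abstract}
  We give a short, self-contained proof of the following theorem. If
  $\set{y_i}$ and $\set{z_i}$ are real sequences, and no $z_i$ is in
  the rational span of $1, y_1, y_2, \dots$, then there is a divergent
  series $\sum_n\psi(n)$ for which the inhomogeneously
  $\psi$-approximable numbers form a null set at each parameter $y_i$
  and a full set at each parameter $z_i$. Ram\'irez~(2017) proved the
  statement about $\set{y_i}$ and reduced the one about $\set{z_i}$ to
  a conjecture on covering systems. Hesseling and Ram\'irez~(2026)
  made the theorem unconditional by extending Rogers' theorem on
  residue systems and Vinogradov's theorem on primes. Our proof needs
  neither. It rests on a lattice point count and Parseval's identity,
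  and it also yields the covering conjecture.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction and results}

Write $\norm{\cdot}$ for distance to $\ZZ$. Given an
\emph{approximating function} $\psi:\NN\to[0,\infty)$ and an
\emph{inhomogeneous parameter} $y\in\RR$, one would like to know the
size of
\begin{equation*}
  W(\psi,y) = \set*{x\in\RR : \norm{nx+y}<\psi(n)
    \textrm{ for infinitely many } n\in\NN}.
\end{equation*}
When $\sum_n\psi(n)$ converges, the Borel--Cantelli Lemma shows that
this set is null for every $y$. When the series diverges, the set can
be null for some parameters and full (that is, of null complement) for
others. The purpose of this note is to give a simple proof that
countably many parameters of each kind can be prescribed.

\subsection{Homogeneous theory}

For $y=0$ and monotonic $\psi$, the series decides everything.

\begin{kt}[\cite{Khi}]
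  If $\psi$ is non-increasing and $\sum_n\psi(n)=\infty$, then
  $W(\psi,0)$ is full.
\end{kt}

Duffin and Schaeffer~\cite{DS} found that this fails without
monotonicity. Their function is supported on blocks of divisors $K/t$
of large integers $K$, with $\psi(K/t)=\eps/t$ on a block. If there
are enough divisors, the block makes a large contribution to the
series, and yet every $x$ that it approximates satisfies
$\norm{Kx}<\eps$. All the functions below have this shape.

\subsection{Inhomogeneous theory}

A monotonic function cannot tell one parameter from another.

\begin{szt}[\cite{Szu}]
  If $\psi$ is non-increasing and $\sum_n\psi(n)=\infty$, then
  $W(\psi,y)$ is full for every real $y$.
\end{szt}

The two theorems that we reprove show how different the general case
is.

\begin{theorem}[{\cite[Theorem~1]{Ram}}]\label{thm:null}
  Let $\set{y_i}$ be any real sequence. Then some approximating
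  function $\psi$ with $\sum_n\psi(n)=\infty$ has $W(\psi,y_i)$ null
  for every $i$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{Ram}, \cite[Theorem~1.1]{HR}}]\label{thm:full}
  Suppose in addition that $\set{z_i}$ is a real sequence with no term
  in the rational span of $1,y_1,y_2,\dots$. Then the function in
  Theorem~\ref{thm:null} can be chosen so that $W(\psi,z_i)$ is full
  for every $i$.
\end{theorem}

In~\cite{Ram}, Theorem~\ref{thm:full} is conditional on a conjecture
about dynamically defined covering systems. The unconditional
statement is due to Hesseling and Ram\'irez~\cite{HR}. (For related
counterexamples that are monotonic on their support, see~\cite{CHPR}.)
Both proofs take the divisors $t$ from a Bohr set, which forces heavy
overlaps at the parameters $y_i$. The difficulty is to rule out such
overlaps at a parameter $z\in\set{z_i}$.

Hesseling and Ram\'irez do this by making the $t$'s prime. They use
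Vinogradov's equidistribution theorem and the prime number theorem for
arithmetic progressions to describe the primes in Bohr sets, and they
extend a theorem of Rogers on residue systems to real residues. This
produces blocks that approximate a set of measure at least $1/3$. A
mixing argument and a divergence Borel--Cantelli lemma then give full
measure.

We use the whole Bohr set instead. The point is that common factors
among the $t$'s do no harm: the irrationality of $z$ already keeps the
overlaps bounded on average, provided that we average over
$t\leq q^2$, where $p/q$ is a good approximation to $z$
(Lemma~\ref{lem:overlap}). After that, summing a geometric series
shows that a single block can approximate a set of measure as close to
$1$ as we please (Theorem~\ref{thm:cover}). So none of the ingredients
in the previous paragraph is needed. We take for granted only
Dirichlet's approximation theorem, the convergence Borel--Cantelli
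Lemma, and the basic theory of Fourier series and Hilbert space.

\begin{remark*}
  The construction in~\S\ref{sec:null} is a streamlined form of
  Ram\'irez's. He puts $t-1$ in a Bohr set; putting $t$ itself there
  reduces the verification to one triangle inequality, with the same
  exceptional set for all the $y_i$. The passage from a covering
  statement to Theorem~\ref{thm:full} is also his. Our main
  contribution is the proof of the covering statement
  in~\S\ref{sec:full}.
\end{remark*}

\section{Proof of Theorem~\ref{thm:null}: Counterexamples}
\label{sec:null}

For real numbers $y_1,\dots,y_\ell$ and $\eps>0$, define the
\emph{Bohr set}
\begin{equation*}
  B(y_1,\dots,y_\ell;\eps)
  = \set*{t\in\NN : \norm{ty_i}<\eps \textrm{ for } i=1,\dots,\ell}.
\end{equation*}
Any sequence $T_1,T_2,\dots$ of non-empty finite subsets of $\NN$
gives an approximating function as follows. Put $K_0=1$, and let $K_j$
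be a common multiple of $T_j$ exceeding $K_{j-1}\max T_j$. The
integers $K_j/t$ with $t\in T_j$ lie in $(K_{j-1},K_j]$, so we may set
\begin{equation}\label{eq:psi}
  \psi\parens*{\frac{K_j}{t}} = \frac{2^{-j}}{t}
  \qquad (j\geq 1,\ t\in T_j),
\end{equation}
and $\psi(n)=0$ for all other $n$.

\begin{lemma}\label{lem:null}
  If $T_j\subset B(y;2^{-j})$ for all large $j$, then $W(\psi,y)$ is
  null.
\end{lemma}

\begin{proof}[\textbf{Proof}]
  Suppose that $\norm{nx+y}<\psi(n)$, where $n=K_j/t$ with $t\in T_j$
  and $j$ large. Then
  \begin{equation*}
    \norm{K_jx} \leq t\norm{nx+y} + \norm{ty} < 2^{1-j}.
  \end{equation*}
  The $x\in[0,1]$ with $\norm{K_jx}<2^{1-j}$ have measure at most
  $2^{2-j}$. By the Borel--Cantelli Lemma, almost no $x$ satisfies
  this inequality for infinitely many $j$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:null}}]
  Fix $j$, cut $[0,1)^j$ into half-open cubes of side $2^{-j}$, and
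  sort the positive integers $n$ by the cube that contains
  $(ny_1,\dots,ny_j)\bmod 1$. One of the classes, say
  $\set{n_0<n_1<\cdots}$, has a divergent sum of reciprocals. So do the
  differences $n_m-n_0$ with $m\geq 1$, and they lie in
  $B(y_1,\dots,y_j;2^{-j})$. This Bohr set therefore has a finite
  subset $T_j$ with $\sum_{t\in T_j}1/t\geq 2^j$.

  With these sets in~\eqref{eq:psi}, each $j$ contributes at least $1$
  to $\sum_n\psi(n)$, and Lemma~\ref{lem:null} applies to every $y_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:full}: Covering with moduli from a
  Bohr set}
\label{sec:full}

A covering system is a finite family of arithmetic progressions whose
union is $\ZZ$. Following~\cite[\S3]{Ram}, we consider a real analogue
in which the progression of modulus $t$ is shifted by a multiple of
$z$ and then thickened:
\begin{equation*}
  E_t = E_t(z,\eps) = t(\ZZ-z)+(-\eps,\eps)
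  = \set*{u\in\RR : \norm*{\frac{u}{t}+z}<\frac{\eps}{t}}.
\end{equation*}
Throughout, $0<\eps\leq 1/2$, so the intervals making up $E_t$ are
disjoint and have length at most $1$. For a bounded measurable
function $f$ on $\RR$ with an integer period, let $M(f)$ be its mean
over a period. For a periodic set $E$, let $\dens E=M(\bone_E)$. Thus
$\dens E_t=2\eps/t$, and we normalize by putting
$g_t=t\,\bone_{E_t}$.

We first bound the overlaps. Estimates like~\eqref{eq:pair} below, and
the use of rational approximations to the parameter, are familiar in
the inhomogeneous theory; compare~\cite{Sch, Yu}.

\begin{lemma}\label{lem:overlap}
  If $z$ is irrational, then $\sum_{s,t\leq N}M(g_sg_t)\leq 61N^2$ for
  infinitely many $N$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
  Given $s$ and $t$, let $d=\gcd(s,t)$ and $h=(s-t)/d$. The centers
  $s(a-z)$ and $t(a'-z)$ are at distance $d\abs{hz-b}$, where
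  $b=(sa-ta')/d$, and the integer $b$ determines this pair of centers
  up to translation by multiples of $st/d$. The intervals around them
  meet only if that distance is less than $1$, and then in length at
  most $1$. Hence
  \begin{equation}\label{eq:pair}
    M(g_sg_t) = st\dens(E_s\cap E_t)
    \leq d\cdot\#\set*{b\in\ZZ : \abs{hz-b}<1/d}.
  \end{equation}
  At most $N/d$ pairs $s,t\leq N$ share the same $d$ and $h$, so
  \begin{equation}\label{eq:count}
    \sum_{s,t\leq N}M(g_sg_t) \leq N\sum_{d\leq N}
    \#\set*{(h,b)\in\ZZ^2 : \abs{h}<N/d,\ \abs{hz-b}<1/d}.
  \end{equation}

  By Dirichlet's theorem there are reduced fractions $p/q$, with $q$
  arbitrarily large, such that $\abs{qz-p}<1/q$. Take $N=q^2$. Then
  the $d$th term on the right of~\eqref{eq:count} counts the points of
  the lattice
  \begin{equation*}
    \Lambda = \set*{\parens*{h/q,\ q(hz-b)} : (h,b)\in\ZZ^2}
  \end{equation*}
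  in the square $(-R,R)^2$, where $R=q/d$. Every non-zero point of
  $\Lambda$ has a coordinate of size at least $1/2$. Indeed, if
  $(h,b)\neq(0,0)$ and $\abs{h}<q/2$, then $hp\neq bq$, and so
  \begin{equation*}
    \abs{q(hz-b)} \geq \abs{hp-bq}-\abs{h}\abs{qz-p} > 1/2.
  \end{equation*}
  The square therefore contains only the origin if $R\leq 1/2$, and at
  most $(4R+1)^2\leq 36R^2$ points of $\Lambda$ otherwise.
  So~\eqref{eq:count} is at most
  $N\sum_{d\leq N}(1+36N/d^2)\leq 61N^2$.
\end{proof}

\begin{theorem}\label{thm:cover}
  Let $z$ lie outside the rational span of $1,y_1,\dots,y_\ell$, and
  let $0<\eps\leq 1/2$ and $\delta>0$. Then
  $B=B(y_1,\dots,y_\ell;\eps)$ has a finite subset $T$ such that
  \begin{equation*}
    \dens\bigcup_{t\in T}E_t(z,\eps) > 1-\delta.
  \end{equation*}
\end{theorem}

\begin{proof}[\textbf{Proof}]
  It is enough to find a finite linear combination $g$ of the
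  functions $g_t$, $t\in B$, with $M(\abs{1-g}^2)<\delta$, because $g$
  vanishes outside the corresponding sets $E_t$.

  Write $e(u)=e^{2\pi iu}$. A function $f$ with an integer period has
  Fourier coefficients $\widehat f(r)=M(f(u)e(-ru))$, indexed by
  $r\in\QQ$, and Parseval's identity reads
  $M(\abs{f}^2)=\sum_r\abs{\widehat f(r)}^2$. So our task is to show
  that $\widehat 1$, the unit vector at $r=0$, lies in the closed
  subspace $V\subset\ell^2(\QQ)$ spanned by the $\widehat g_t$ with
  $t\in B$. These vectors are given by
  \begin{equation*}
    \widehat g_t(r) =
    \begin{cases}
      I(r)\,e(trz) &\textrm{if } tr\in\ZZ,\\
      0 &\textrm{otherwise,}
    \end{cases}
    \qquad\textrm{where}\quad I(r)=\int_{-\eps}^{\eps}e(-ru)\,du.
  \end{equation*}

  We average over $B$ with the weight
  \begin{equation*}
    w(t) = \prod_{i=1}^\ell\max\set*{0,\ \eps-\norm{ty_i}}
    = \sum_{\bk\in\ZZ^\ell}c_{\bk}\,e(t\,\bk\cdot\by),
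    \qquad \by=(y_1,\dots,y_\ell).
  \end{equation*}
  Here $c_{\bk}\geq 0$, $c_{\boldsymbol{0}}>0$, and
  $\sum_{\bk}c_{\bk}<\infty$, since the tent function
  $\max\set{0,\eps-\norm{\cdot}}$ has Fourier coefficients $\eps^2$ at
  $0$ and $\sin^2(\pi k\eps)/(\pi k)^2$ at integers $k\neq 0$. Put
  \begin{equation*}
    f_N = \frac{1}{N}\sum_{t\leq N}w(t)\,g_t.
  \end{equation*}
  Since $w$ vanishes off $B$, we have $\widehat f_N\in V$. Since
  $0\leq w\leq 1$ and $g_t\geq 0$, Lemma~\ref{lem:overlap} gives
  $M(f_N^2)\leq 61$ for infinitely many $N$.

  Now let $r=a/d$ in lowest terms. Only the multiples $t=dm$
  contribute to $\widehat f_N(r)$, so
  \begin{equation*}
    \widehat f_N(r) = I(r)\sum_{\bk\in\ZZ^\ell}c_{\bk}\cdot
    \frac{1}{N}\sum_{m\leq N/d}e\parens[\big]{m(d\,\bk\cdot\by+az)}.
  \end{equation*}
  The inner sum is geometric. Divided by $N$, it is at most $1$ in
  modulus, and it tends to $1/d$ if $d\,\bk\cdot\by+az\in\ZZ$ and to
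  $0$ otherwise. By the hypothesis on $z$, the first case never occurs
  when $a\neq 0$. Therefore
  \begin{equation*}
    \widehat f_N(r)\to 0 \quad (r\neq 0),
    \qquad\textrm{while}\qquad
    \widehat f_N(0)\to c:=2\eps\sum_{\bk\cdot\by\in\ZZ}c_{\bk}>0.
  \end{equation*}
  A bounded sequence in $\ell^2(\QQ)$ that converges in each
  coordinate converges weakly. So a subsequence of $\widehat f_N$
  converges weakly to $c\,\widehat 1$. It follows that $\widehat 1$ is
  orthogonal to $V^\perp$, that is, $\widehat 1\in V$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:full}}]
  Relabel $\set{z_i}$ so that each of its terms occurs infinitely
  often. For each $j$, Theorem~\ref{thm:cover} provides a finite set
  $T_j\subset B(y_1,\dots,y_j;2^{-j})$ such that
  \begin{equation*}
    U_j=\bigcup_{t\in T_j}E_t(z_j,2^{-j})
    \qquad\textrm{has}\qquad \dens U_j>1-2^{-j}.
  \end{equation*}
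  Define $\psi$ by~\eqref{eq:psi}. Each $W(\psi,y_i)$ is null by
  Lemma~\ref{lem:null}. The series $\sum_n\psi(n)$ diverges, since
  $2\sum_{t\in T_j}\psi(K_j/t)\geq\dens U_j>1/2$ for every $j$.

  As $U_j$ has period $K_j$, the $x\in[0,1]$ with $K_jx\notin U_j$
  have measure less than $2^{-j}$. By the Borel--Cantelli Lemma,
  almost every $x$ has $K_jx\in U_j$ for all large $j$. This says
  precisely that $\norm{nx+z_j}<\psi(n)$ for some $n=K_j/t$ with
  $t\in T_j$. Each parameter occurs as $z_j$ for infinitely many $j$,
  so each $W(\psi,z_i)$ is full.
\end{proof}

\begin{remark*}
  The same argument proves the covering conjecture
  of~\cite[\S3]{Ram}. Given $n_0$, run the proof of
  Theorem~\ref{thm:cover} with the weight that equals $w(t-1)$ for
  $t>n_0+1$ and $0$ otherwise. The shift multiplies $c_{\bk}$ by
  $e(-\bk\cdot\by)$, which is $1$ when $\bk\cdot\by\in\ZZ$, and
  discarding finitely many terms affects none of the limits. Using
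  $-z$ and $\eps/2$ in place of $z$ and $\eps$, we obtain integers
  $n_0<n_1<\dots<n_L$ with $\norm{n_my_i}<\eps/2$ for all $m$ and $i$,
  such that
  \begin{equation*}
    \bigcup_{m=1}^L\parens*{(n_m+1)(\ZZ+z)
      +\parens*{-\frac{\eps}{2},\frac{\eps}{2}}}
  \end{equation*}
  has density greater than $1-\delta$. After rescaling by
  $\prod_m(n_m+1)$, this is the conjecture. Its statement allows the
  Bohr set an arbitrary center, and we have taken the center to be
  $0$, as Ram\'irez suggested might be possible.
\end{remark*}

\end{document}
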